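# A short proof of the stable central limit theorem for deterministic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosloff and Volný proved that every ergodic aperiodic probability preserving system carries a function whose ergodic sums, divided by $n^{1/\alpha}$, converge in law to a prescribed symmetric $\alpha$-stable distribution. We give a short proof from first principles: we write down one random function and show that almost every realization works. The proof uses no towers, no embedding lemma, no truncation and no estimates for stable tails. As a by-product, the method also gives the functional theorem for all $\alpha$-stable Lévy motions with $\alpha<2$, including the skewed ones.

## 1. Introduction

Throughout, $(X,\mathcal B,m)$ is a standard probability space and $T:X\to X$ is a measurable map preserving $m$. We assume that $T$ is *aperiodic*, meaning that its periodic points form a null set. We do not assume that $T$ is ergodic or invertible. Write $S_nf=\sum_{j=0}^{n-1}f\circ T^j$, and write $\Rightarrow$ for convergence in distribution. The law $S\alpha S(\sigma)$ has characteristic function $\exp(-\sigma^\alpha|t|^\alpha)$.

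**Theorem 1.** *For every $\alpha\in(0,2)$ and $\sigma>0$ there is a measurable $f:X\to\mathbb Z$ such that, under $m$,*
$$n^{-1/\alpha}S_nf\Rightarrow S\alpha S(\sigma).$$

### Previous results

The Gaussian analogue of Theorem 1 is due to Burton and Denker [3], and its functional form to Volný [10]. Thouvenot and Weiss [9] obtained arbitrary limit laws with the normalization $n$.

For ergodic $T$ and real-valued $f$, Theorem 1 is the main theorem of Kosloff and Volný [7]. Their sequel [8] proves a functional version, for all stable Lévy motions when $\alpha<1$ and for the symmetric ones when $1\le\alpha<2$. Chandgotia, Kosloff and Sanadhya [5] recently showed how to remove ergodicity when $T$ is invertible.

These are the only proofs I know, and all follow the same route.

1. An Alpern tower independent of a given partition [4, 5] yields an exact copying lemma for finite-valued i.i.d. sequences [6, Proposition 2].
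2. A triangular array of stable variables is truncated, discretized, and copied inductively into the system.
3. The sums are split into three ranges of scales. The truncations and the discretization are then undone by tail and moment estimates.

### What is new

The main contribution is the proof in Section 2, which rests on two changes.

* **The function is random, and nothing is copied exactly.** We put independent labels on the cells of fine partitions. One variance bound replaces the tower theorem, the copying lemma and the induction.
* **The building blocks are Poisson rather than stable.** The $k$-th block supplies the jumps of size exactly $k$. Nothing has to be truncated or discretized, and the stable law comes from one application of dominated convergence.

The proof uses only the isomorphism theorem for standard probability spaces, Poincaré recurrence, and textbook integration and probability. It also makes $f$ integer-valued.

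Two ideas are borrowed. Building $f$ as a series of coboundaries $g_k-g_k\circ T^{d_k}$ comes from [10, 6, 7]. Labelling a fine partition at random and taking a second moment over pairs of points is the device by which Abért and Weiss [1] showed that free actions weakly contain Bernoulli actions. No result from these papers is used.

Section 3 is not needed for Theorem 1. It shows that the same scheme gives the functional theorem, including the skewed case with $1\le\alpha<2$ that was raised as a question in [8]. To my knowledge that case is new.

## 2. Proof of Theorem 1

### The function

By Poincaré recurrence, an atom of $m$ would be a periodic point. So $m$ has no atoms, and we may take $X=[0,1)$ with Lebesgue measure.

For $m\times m$-almost every $(x,y)$, the points $T^jx,\ T^jy$ $(j\ge0)$ are all distinct. Indeed, by invariance of $m$,
$$m(T^ix=T^jx)=m(x=T^{j-i}x)=0\quad(i<j),\qquad (m\times m)(T^ix=T^jy)=(m\times m)(x=y)=0 .$$
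Finitely many distinct points have a positive minimal distance. So for each $k\ge1$ we can partition $X$ into finitely many intervals, called *$k$-cells*, so short that
$$B_k=\{(x,y):\text{ two of the points }T^jx,\ T^jy\ \ (0\le j<2^{k+1})\text{ lie in the same $k$-cell}\}$$
satisfies
$$(m\times m)(B_k)\le4^{-k}.\tag{1}$$

Define $c>0$ and $\lambda_k>0$ by
$$2c\int_0^\infty\frac{1-\cos v}{v^{1+\alpha}}\,dv=\sigma^\alpha,\qquad \lambda_k=c\int_k^{k+1}\frac{du}{u^{1+\alpha}} .$$
Give each $k$-cell a random label with the Poisson law of mean $\lambda_k$, independently for all cells and all $k$. The symbols $\mathbb P$, $\mathbb E$ and "almost surely" refer to these labels. Let $g_k(x)$ be the label of the $k$-cell containing $x$, and put
$$\boxed{\,f=\sum_{k\ge1}k\,\big(g_k-g_k\circ T^{2^k}\big).\,}$$
For every $x$ we have $\mathbb E\sum_kg_k(x)=\sum_k\lambda_k<\infty$. By Fubini, almost surely the series has only finitely many nonzero terms at $m$-almost every point. Set $f=0$ at the other points.

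We show that almost every realization of $f$ satisfies the theorem. For $n\ge2$ put $b=n^{1/\alpha}$ and $K=\lceil\log_2n\rceil$, so that $k\ge K$ exactly when $2^k\ge n$. Write
$$S_nf=L_n+H_n,$$
where $L_n$ is the contribution of the terms $k<K$ and $H_n$ is that of the terms $k\ge K$.

### Step 1. A Poisson sum has the stable limit

Let $Z_n=\sum_{k\ge K}k\,(P_k-P_k')$, where all $P_k,P_k'$ are independent and Poisson of mean $n\lambda_k$. We have $\mathbb Ee^{i\theta(P_k-P_k')}=\exp(-2n\lambda_k(1-\cos\theta))$. Substituting $u=bv$ and using $b^\alpha=n$,
$$-\ln\mathbb Ee^{itZ_n/b}=2cn\int_K^\infty\frac{1-\cos(t\lfloor u\rfloor/b)}{u^{1+\alpha}}\,du=2c\int_{K/b}^\infty\frac{1-\cos(t\lfloor bv\rfloor/b)}{v^{1+\alpha}}\,dv .$$
The last integrand is at most $\min(2,t^2v^2)\,v^{-1-\alpha}$, which is integrable on $(0,\infty)$. Also $K/b\to0$ and $\lfloor bv\rfloor/b\to v$. By dominated convergence, the right side tends to
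$$2c\int_0^\infty\frac{1-\cos tv}{v^{1+\alpha}}\,dv=\sigma^\alpha|t|^\alpha .$$
By Lévy's continuity theorem, $Z_n/b\Rightarrow S\alpha S(\sigma)$.

### Step 2. Almost surely, $H_n/b$ has the same limit under $m$

By definition,
$$H_n(x)=\sum_{k\ge K}k\Big(\sum_{j=0}^{n-1}g_k(T^jx)-\sum_{j=0}^{n-1}g_k(T^{2^k+j}x)\Big).$$
Since $n\le2^k$, the $k$-th term involves $2n$ distinct times, all less than $2^{k+1}$. Fix $(x,y)\notin\bigcup_{k\ge K}B_k$. Then no cell is used twice in the expressions for $H_n(x)$ and $H_n(y)$ taken together. Hence, under $\mathbb P$, *the variables $H_n(x)$ and $H_n(y)$ are independent copies of $Z_n$.*

Fix $s\in\mathbb R$ and let $\Delta_n(x)=\mathbf 1\{H_n(x)\le sb\}-\mathbb P(Z_n\le sb)$. Then $|\Delta_n|\le1$ everywhere, and $\mathbb E[\Delta_n(x)\Delta_n(y)]=0$ for the pairs $(x,y)$ just considered. By Fubini and (1),
$$\mathbb E\big(m(H_n\le sb)-\mathbb P(Z_n\le sb)\big)^2=\iint\mathbb E[\Delta_n(x)\Delta_n(y)]\,dm(x)\,dm(y)\le\sum_{k\ge K}4^{-k}\le\frac2{n^2}.\tag{2}$$
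This is summable in $n$. So almost surely $m(H_n\le sb)-\mathbb P(Z_n\le sb)\to0$ for every rational $s$. Convergence of distribution functions on a dense set implies convergence in distribution. By Step 1, almost surely $H_n/b\Rightarrow S\alpha S(\sigma)$ under $m$.

### Step 3. Almost surely, $L_n/b\to0$ in $L^2(m)$

Let $G_k=\sum_{j=0}^{2^k-1}(g_k\circ T^j-\lambda_k)$. Then $g_k-g_k\circ T^{2^k}=G_k-G_k\circ T$, so
$$L_n=\sum_{k<K}k\,(G_k-G_k\circ T^n).$$
For fixed $x$, the variable $G_k(x)$ is a sum of $2^k$ centred variables of variance $\lambda_k$. Thus $\mathbb EG_k(x)^2\le4^k\lambda_k$ always. If $(x,y)\notin B_k$, the summands are independent and $\mathbb EG_k(x)^2=2^k\lambda_k$. Integrating over $(x,y)$ and using (1),
$$\mathbb E\|G_k\|_{L^2(m)}^2\le(2^k+1)\lambda_k,\qquad\text{so}\qquad \mathbb E\|G_k\|_{L^2(m)}=O(2^{k/2}).$$
Since $\alpha<2$, we can choose $\gamma$ with $1/2<\gamma<1/\alpha$. Then $M=\sum_kk\,2^{-\gamma k}\|G_k\|_{L^2(m)}$ has finite expectation, so it is almost surely finite. As $2^k<n$ for $k<K$,
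$$\|L_n\|_{L^2(m)}\le2\sum_{k<K}k\,\|G_k\|_{L^2(m)}\le2Mn^\gamma=o(b).$$

Finally, fix labels for which the series defining $f$ is a finite sum almost everywhere and the conclusions of Steps 2 and 3 hold. By Slutsky's lemma, $S_nf/b=H_n/b+L_n/b\Rightarrow S\alpha S(\sigma)$. This completes the proof of Theorem 1. $\qquad\blacksquare$

## 3. A by-product: all stable Lévy motions

Let $\Lambda$ be a Lévy process such that $\Lambda(1)$ is $\alpha$-stable, with $0<\alpha<2$ and arbitrary skewness. Let $a_n$ be the constants for which $n^{-1/\alpha}(\Lambda(n)-a_n)$ has the law of $\Lambda(1)$. In the usual notation $S_\alpha(\sigma,\beta,0)$, one has $a_n=0$ whenever $\alpha\ne1$ or $\beta=0$.

**Theorem 2.** *There is a measurable $f:X\to\mathbb R$ such that, under $m$, the processes*
$$t\mapsto n^{-1/\alpha}\Big(S_{\lfloor nt\rfloor}f-\frac{\lfloor nt\rfloor}{n}a_n\Big)$$
*converge in distribution to $\Lambda$ in $D[0,1]$ with the Skorokhod $J_1$ topology.*

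Subtracting one shifted copy of $g_k$ forces a symmetric limit. So we now subtract a centred average of many shifted copies, which is too small to affect the limit.

We use the Lévy–Itô decomposition and the following standard facts.

* **Marcinkiewicz–Zygmund inequality.** For $p\ge2$ and independent centred $\xi_j$, we have $\|\sum\xi_j\|_p\le C_p(\sum\|\xi_j\|_p^2)^{1/2}$.
* **Skorokhod space** [2, §12]. The space $D[0,1]$ is separable, and the $J_1$ distance is at most the uniform distance. Every $w\in D[0,1]$ is the $J_1$ limit of $w(\lfloor n\,\cdot\rfloor/n)$.
* **Countable tests.** On a separable metric space, weak convergence of probability measures can be tested on a fixed countable family of continuous functions with values in $[0,1]$.

*Proof.* Fix $p\ge2$ with $p(1/\alpha-1/2)>2$. Constants $C$ depend only on $p$ and $\Lambda$, and $K=\lceil\log_2n\rceil$ as before.

**Construction.** Decompose $\Lambda(t)=at+\sum_{k\ge0}\Lambda_k(t)$ into independent Lévy processes. Here $\Lambda_0$ is centred with jumps bounded by $1$, so it has all moments. For $k\ge1$, $\Lambda_k$ is the sum of the jumps with modulus in $(k,k+1]$. The number of jumps of modulus greater than $1$ in unit time is Poisson, so
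$$\sum_{k\ge1}\mathbb P(\Lambda_k(1)\ne0)<\infty,\qquad\|\Lambda_k(1)\|_p\le C(k+1).$$
Put $\mu_k=\mathbb E\Lambda_k(1)$.

For $k\ge1$ let $r_k=k^6$ and $D_k=(r_k+1)2^k$. Define $B_k$ as before, but with the times $0\le j<D_k$. Choose the $k$-cells so that $(m\times m)(B_k)\le D_k^{-p}$, which implies (1). Label the $k$-cells by copies of $\Lambda_k(1)$, all labels being independent. Let $g_k$ be the resulting function, and set
$$h_k=g_k-\mu_k,\qquad A_k=\frac1{r_k}\sum_{i=1}^{r_k}h_k\circ T^{i2^k},\qquad f=a+\sum_{k\ge1}(g_k-A_k).$$

Norms of random functions are now taken in $L^p(\mathbb P\times m)$. For every $J\subset\{0,\dots,D_k-1\}$,
$$\Big\|\sum_{j\in J}h_k\circ T^j\Big\|_p\le Ck\,|J|^{1/2}.\tag{3}$$
To see this, integrate $\mathbb E|\sum_{j\in J}h_k(T^jx)|^p$ over $(x,y)$. Off $B_k$, apply the Marcinkiewicz–Zygmund inequality. On $B_k$, which has measure at most $D_k^{-p}$, use the trivial bound $(CkD_k)^p$.

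By (3),
$$\|S_jA_k\|_p\le Ck\,(j/r_k)^{1/2}=Ck^{-2}\sqrt j\qquad(0\le j\le2^k).\tag{4}$$
Taking $j=1$ shows that $\sum_kA_k$ converges absolutely $\mathbb P\times m$-almost everywhere. By Borel–Cantelli, $\sum_kg_k$ is almost everywhere a finite sum. So $f$ is well defined.

**The error term.** We have $h_k-A_k=G_k-G_k\circ T$, where now $G_k=r_k^{-1}\sum_{i=1}^{r_k}S_{i2^k}h_k$. By (3), $\|G_k\|_p\le Ck^42^{k/2}$. For $0\le j\le n$, write $S_jf=H_{n,j}+R_{n,j}$ with
$$H_{n,j}=j\Big(a+\sum_{1\le k<K}\mu_k\Big)+\sum_{k\ge K}S_jg_k,\qquad R_{n,j}=\sum_{1\le k<K}(G_k-G_k\circ T^j)-\sum_{k\ge K}S_jA_k .$$
The bound on $G_k$ and (4) give $\|R_{n,j}\|_p\le CK^4\sqrt n$. Bounding a maximum by a sum, and using the choice of $p$,
$$\sum_{n\ge2}\Big\|n^{-1/\alpha}\max_{j\le n}|R_{n,j}|\Big\|_p^p\le C\sum_{n\ge2}(\log n)^{4p}\,n^{1+p/2-p/\alpha}<\infty.\tag{5}$$
So almost surely $n^{-1/\alpha}\max_{j\le n}|R_{n,j}|\to0$ in $L^p(m)$.

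**The main term.** Write $H_n=(H_{n,j})_{0\le j\le n}$. For $(x,y)\notin\bigcup_{k\ge K}B_k$, the vectors $H_n(x)$ and $H_n(y)$ are independent copies of the vector $Z_n$ with entries
$$Z_{n,j}=\Lambda(j)-\sum_{0\le k<K}\big(\Lambda_k(j)-j\mu_k\big).$$
For a vector $z=(z_0,\dots,z_n)$, define $\Phi_n(z)\in D[0,1]$ by
$$\Phi_n(z)(t)=n^{-1/\alpha}\big(z_{\lfloor nt\rfloor}-\lfloor nt\rfloor a_n/n\big).$$
By the definition of $a_n$, the process $\Phi_n(\Lambda(0),\dots,\Lambda(n))$ has the law of $\Lambda(\lfloor n\,\cdot\rfloor/n)$, so it converges in distribution to $\Lambda$. The Marcinkiewicz–Zygmund inequality gives $\|Z_{n,j}-\Lambda(j)\|_p\le CK^2\sqrt n$. Hence (5) also holds with $Z_{n,j}-\Lambda(j)$ in place of $R_{n,j}$, and so $\Phi_n(Z_n)\Rightarrow\Lambda$.

Let $F$ belong to a countable family of test functions on $D[0,1]$. The computation (2), with $\Delta_n(x)=F(\Phi_n(H_n(x)))-\mathbb EF(\Phi_n(Z_n))$, gives $\mathbb E(\int\Delta_n\,dm)^2\le2/n^2$. So almost surely $\int\Delta_n\,dm\to0$ for all these $F$, that is, $\Phi_n(H_n)\Rightarrow\Lambda$ under $m$. By (5), adding the terms $R_{n,j}$ almost surely does not change the limit. $\qquad\blacksquare$
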